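\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Weak Localization and the $H/T$ Scaling Function of the
Magnetoconductance in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a weakly disordered two-dimensional electron liquid with conserved spin,
the accepted $H/T$ scaling function of the parallel-field magnetoconductance
lacks a term of the same order, $e^2/h$, which arises because the exchange
field suppresses spin-flip dephasing. We calculate this term for arbitrary
$H/T$, exchange coupling and valley degeneracy. As the conductance $G$ grows,
it tends to a step at $H/T=0$ whose height is independent of disorder. The
zero-field curvature is larger than the accepted value by a factor
proportional to $G^2/\ln^3G$, and has the opposite sign.
\end{abstract}

\maketitle

Experiments on dilute electrons in silicon have shown that a magnetic field
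$H_{||}$ in the plane of the layer destroys the low-temperature conducting
state~\cite{prl97}. Close to the metal-insulator transition, Simonian,
Kravchenko, Sarachik and Pudalov~\cite{source} found that
$\Delta\sigma\equiv\sigma(H_{||},T)-\sigma(0,T)$ falls on one curve when
plotted against $H_{||}/T$. By fitting this curve to a parabola they obtained
the exchange coupling $\gamma_2$, which we write as $\gamma$.

The theoretical curve used in this and later work is the interaction
correction, $\Delta\sigma=\sigma_0f_{ee}(b)$~\cite{leerama,cdl,zna}. Here
$\sigma_0=e^2/\pi h$, $b=E_Z/T$, $E_Z=g\mu_BH_{||}$, and we set
$\hbar=k_B=1$. For $n$ valleys and small $b$,
$f_{ee}=-0.091\,n^2\gamma(1+\gamma)b^2$. This formula underlies the
experimental flow diagram of the transition~\cite{anissimova} and remains the
accepted weak-disorder result~\cite{review}. It contains no contribution from
weak localization, since a uniform Zeeman field acts equally on two
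time-reversed paths.

Weak localization does, however, depend on the dephasing rate, and part of
that rate is due to thermal fluctuations of the electrons' own spin density.
These fluctuations precess at the Larmor frequency $E_Z$, whereas the spin of
a quasiparticle precesses at $E^*=(1+\gamma)E_Z$~\cite{raimondi,zna}. We show
that the mismatch $\Omega=\gamma E_Z$ matters as soon as it reaches the
dephasing rate, which happens far below $E_Z\sim T$. For a sheet conductance
$G\gg1$ in units of $e^2/h$, the magnetoconductance is
\begin{equation}
\frac{\Delta\sigma}{\sigma_0}
=f_{ee}(b)+n\ln\frac{\Gamma_H}{\Gamma_0}+O\!\left(\frac{1}{\ln^2G}\right),
\label{main}
\end{equation}
where the rate $\Gamma_H$ is given explicitly by Eq.~(\ref{rate}) below and
$\Gamma_0$ is its zero-field value. The second term survives when the disorder
is made arbitrarily weak. For every fixed $b>0$,
\begin{equation}
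\lim_{G\to\infty}\frac{\Delta\sigma}{\sigma_0}
=f_{ee}(b)-n\ln\frac{2+\gamma+(4n^2-1)\gamma^2}{2+\gamma+(2n^2-1)\gamma^2}.
\label{step}
\end{equation}

The system considered is a diffusive Fermi liquid with $N=2n$ flavors, density
of states $\nu$ per flavor, diffusion constant $D$ and elastic time $\tau$, so
that $G=2\pi N\nu D$. The charge channel has the long-range Coulomb
interaction. The other $N^2-1$ channels share the Landau parameter
$F_0=-\gamma/(1+\gamma)$. As in the calculation of $f_{ee}$, we neglect
spin-orbit and intervalley scattering, the Cooper-channel interaction and the
orbital effect of the field, and we take $T\tau,E^*\tau\ll1$. Unless stated
otherwise, $G\to\infty$ at fixed $n$ and $\gamma>0$, with $G$ and $\gamma$
taken at the temperature $T$. The derivation is an asymptotic expansion within
this theory. We use the abbreviations
\begin{equation}
\kappa=1+F_0=\frac1{1+\gamma},\qquad
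c=\frac{F_0^2}{\kappa(1+\kappa)}=\frac{\gamma^2}{2+\gamma},\qquad
\lambda_1=\frac{cT}{G}.
\end{equation}

At order $e^2/h$ there are two quantum corrections. Apart from dephasing,
terms that mix them are smaller by $1/G$, up to logarithms~\cite{aag}. The
first is the interaction correction. Equation~(15) of Ref.~\cite{zna},
multiplied by $n^2$ to count the valleys, gives
\begin{equation}
f_{ee}(b)=n^2\,\frac{1+\gamma}{\gamma}\,{\rm P}\!\!\int_{-\infty}^{\infty}
d\xi\,\frac{\xi-b}{\xi^2}\,
\ln\left|\frac{\xi-b}{\xi-(1+\gamma)b}\right|
\frac{d}{d\xi}\Big(\xi\coth\frac\xi2\Big),
\end{equation}
whose expansion in $b$ contains the constant $3\zeta(3)/4\pi^2=0.091$. The
second is weak localization~\cite{aak,aag},
\begin{equation}
\delta\sigma_{WL}=-n\sigma_0\int_\tau^\infty\frac{dt}{t}\,P(t),\qquad
P(t)=\frac1N\big\langle{\rm tr}\,U_b^\dagger U_f\big\rangle .
\label{wl}
\end{equation}
The matrix $U_f$ evolves the flavor state along a closed diffusive path
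${\bf r}(s)$, $0<s<t$, under the Hamiltonian
$E^*\sigma_z/2+V({\bf r}(s),s)$. The matrix $U_b$ does the same along
${\bf r}(t-s)$. The average is over paths and over the thermal field
\begin{equation}
V=\phi+\sum_{a=1}^{N^2-1}B_aM_a,\qquad
{\rm tr}\,M_a=0,\qquad {\rm tr}\,M_aM_{a'}=N\delta_{aa'},
\end{equation}
which is Gaussian to leading order in $1/G$. Of the Hermitian matrices $M_a$,
$2n^2$ flip the spin and $2n^2-1$ commute with $\sigma_z$.

The noise follows from the screened interaction. Let $y=Dq^2$. For a circular
component of a spin-flip field, the polarization operator in units of $N\nu$
is $\Pi=(y+iE^*)/(y-i\omega+iE^*)$, and the interaction is
$F_0/[N\nu(1+F_0\Pi)]$~\cite{zna}. Since $\kappa E^*=E_Z$,
\[
\frac{F_0}{1+F_0\Pi}=\frac{F_0}{\kappa}
-\frac{F_0^2}{\kappa}\,\frac{i\omega}{\kappa y-i(\omega-E_Z)} .
\]
For $|\omega|\ll T$ the fluctuation-dissipation theorem then gives the
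spectrum
\begin{equation}
S(y,\omega)=\frac{2TF_0^2}{N\nu}\,\frac{y}{\kappa^2y^2+(\omega-E_Z)^2}.
\label{noise}
\end{equation}
The spin-conserving fields have this spectrum with $E_Z=0$. The charge field
$\phi$ is the further limit $F_0\to\infty$, in which $\kappa\to\infty$ and
$c\to1$.

We write $P=e^{-W}$ and first calculate $W$ to second order in $V$; higher
orders are examined below. In the interaction picture with respect to
$E^*\sigma_z/2$, the uniform precession cancels between $U_f$ and
$U_b^\dagger$. At second order the time ordering drops out under the trace, so
that
\[
W=\frac1{2N}\Big\langle{\rm tr}\Big[\int_0^tds\,
\big\{V({\bf r}(s),s)-V({\bf r}(t-s),s)\big\}\Big]^2\Big\rangle
\]
is a sum over channels. For $b\ll1$, Eq.~(\ref{noise}) shows that a spin-flip
field has in this picture the autocorrelation
${\cal C}({\bf r},u)\cos\Omega u$, where
\[
{\cal C}({\bf r},u)=\frac{TF_0^2}{\kappa N\nu}\int\frac{d^2q}{(2\pi)^2}\,
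e^{i{\bf q}\cdot{\bf r}-\kappa y|u|}.
\]
With $u=s-s'$, one such channel contributes
\begin{equation}
W_1(t,\Omega)=\int_0^t\!\!\int_0^t ds\,ds'\cos\Omega u\,
\big\langle{\cal C}({\bf r}(s)-{\bf r}(s'),u)
-{\cal C}({\bf r}(s)-{\bf r}(t-s'),u)\big\rangle .
\label{w1}
\end{equation}
The two terms are the self-energy and the vertex correction. A spin-conserving
channel contributes $W_1(t,0)$.

For two points separated by a time $v$ along a closed path,
$\langle e^{i{\bf q}\cdot\Delta{\bf r}}\rangle=e^{-yv(1-v/t)}$. The path
average of ${\cal C}$ is therefore
$\frac12\lambda_1(1+\kappa)/[\kappa|u|+v(1-v/t)]$. In the first term of
Eq.~(\ref{w1}) $v=|u|$, and in the second $v=|s+s'-t|$. We change variables to
$x=|u|/t$ and $x'=|s+s'-t|/t$, which cover the triangle $x+x'<1$ with measure
$2t^2dx\,dx'$. This gives
\begin{gather}
W_1(t,0)-W_1(t,\Omega)=\lambda_1t\int_0^1dx\,k(x)\,(1-\cos\Omega tx),
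\label{diff}\\
k(x)=(1+\kappa)\left[\frac{1-x}{x(1+\kappa-x)}
-\int_0^{1-x}\frac{dx'}{\kappa x+x'(1-x')}\right].
\label{k}
\end{gather}
The difference (\ref{diff}) converges at short times, so the classical noise
is adequate for it. The first term of $k$ equals $1/x-\kappa/(1+\kappa-x)$.
The substitution $x=(1-x')\chi$ turns the integral of the second term into
$-(1+\kappa)\int_0^1\!\int_0^1d\chi\,dx'/(\kappa\chi+x')$. Hence
\begin{equation}
K\equiv\int_0^1dx\Big[\frac1x-k(x)\Big]
=(1+2\kappa)\ln\Big(1+\frac1\kappa\Big)
+\Big(1+\frac1\kappa\Big)\ln(1+\kappa).
\label{K}
\end{equation}
For $\Omega t\gg1$ the integral in Eq.~(\ref{diff}) thus approaches
$\ln\Omega t+C-K$, where $C$ is Euler's constant.

For $\Omega t\gg1$, $W_1$ itself can be found at any $b$. The vertex term no
longer grows in proportion to $t$, and the self-energy takes its golden-rule
form. Frequencies $\omega\sim T$ are included by the standard replacement of
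$2T/\omega$ with $\coth(\omega/2T)+\tanh[(\varepsilon-\omega)/2T]$, where
$\varepsilon$ is the electron energy. After thermal averaging over
$\varepsilon$, this multiplies the classical spectrum by $\eta(\omega/T)$,
with $\eta(\xi)=(\xi/2)^2/\sinh^2(\xi/2)$~\cite{aag,marquardt}. Thus
\[
W_1=t\int\frac{d\omega}{2\pi}\,\eta\Big(\frac\omega T\Big)
\int_0^\infty\frac{dy}{4\pi D}\,S(y,\omega)\,\frac{2y}{y^2+(\omega-E^*)^2}.
\]
Using $\int_0^\infty y^2dy/[(\kappa^2y^2+\omega_1^2)(y^2+\omega_2^2)]
=\pi/[2\kappa(|\omega_1|+\kappa|\omega_2|)]$, we obtain
\begin{equation}
W_1=\lambda_1t\,\Lambda(b),\qquad
\Lambda(b)=\frac{1+\kappa}{2}\int_{-\infty}^{\infty}
\frac{\eta(\xi)\,d\xi}{|\xi-b|+|\kappa\xi-b|}.
\label{Lambda}
\end{equation}
The two terms in the denominator vanish at different frequencies. The exchange
field has therefore removed the infrared logarithm that dominates dephasing at
$H_{||}=0$.

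At large $b$, $\Lambda\simeq\pi^2(1+\kappa)/6b$. At small $b$ we split the
integral at $\xi=b$ and $\xi=b/\kappa$, and use
$\int_\epsilon^\infty\eta\,d\xi/\xi\simeq1-\ln\epsilon$. The three pieces are
$\frac12\ln[e(1+\kappa)/\kappa\gamma b]$,
$\frac{1+\kappa}{2(1-\kappa)}\ln(1/\kappa)$ and
$\frac12\ln[e(1+\kappa)/\gamma b]$. Their sum is $\ln(\theta/\gamma b)$, and we
define
\begin{equation}
\ln\theta=1+\ln(1+\kappa)-\frac{\ln\kappa}{1-\kappa},\qquad
R(b)=\Lambda(b)-\ln\frac{\theta}{\gamma b},
\label{R}
\end{equation}
so that $R(0)=0$.

Equations (\ref{diff}) and (\ref{Lambda}) both hold for $1/t\ll\Omega\ll T$.
Adding them there gives $W_1(t,0)=\lambda_1t[\ln(\theta Tt)+C-K]$. For the
charge channel $\ln\theta-K\to-1$. Summing over all channels, we find
\begin{equation}
\frac{W(t)}{\lambda t}=\ln(T_*t)+C
-p\left[\int_0^1dx\,k(x)(1-\cos\Omega tx)-R(b)\right],
\label{W}
\end{equation}
where
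\begin{gather}
\lambda=[1+(4n^2-1)c]\,\frac TG,\qquad p=\frac{2n^2c}{1+(4n^2-1)c},
\label{p}\\
\ln\frac{T_*}{T}=\frac{(4n^2-1)c\,(\ln\theta-K)-1}{1+(4n^2-1)c}.
\nonumber
\end{gather}
The number $p<2/3$ is the share of the spin-flip channels. Equation~(\ref{W})
reproduces Eq.~(\ref{diff}) for $b\ll1$ and Eq.~(\ref{Lambda}) for
$\Omega t\gg1$. Since $Tt\gg1$, these two ranges cover all fields.

Higher orders in $V$ are controlled by $\lambda t$, which is smaller than $W$
by a logarithm. Each noise line brings a factor $\lambda$, two time
integrations, and a kernel of degree $-1$ in the times. A term with $m$ lines
is therefore $(\lambda t)^m$ times a dimensionless integral. The precession
factors have unit modulus and do not alter this counting. A factor $\ln Tt$
can arise only when a cluster of $j$ lines shrinks to a point. Such a cluster
has at least $2j-1$ internal times against $j$ inverse powers, so only a single
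self-energy line diverges. Its divergent part is independent of the path and
proportional to the unit matrix. It therefore exponentiates, and is already
contained in Eq.~(\ref{W}). The $\varepsilon$ dependence of the golden-rule
rate is $O(\lambda)$ and has been averaged correctly to first order. Hence
$\ln P=-W+O(\lambda^2t^2)$, with $W$ given by Eq.~(\ref{W}).

Long times, where this expansion fails, do not contribute. For a given path the
charge noise produces a positive factor, and the remaining normalized trace has
modulus at most one. At any field $|P(t)|$ is thus bounded by its value for
charge noise alone, which decays exponentially at a rate
$\simeq(T/G)\ln G$~\cite{aak}. To the accuracy of Eq.~(\ref{main}), we need
only times with $\lambda t\lesssim\ln\ln G/\ln G\ll1$.

To integrate over $t$ in Eq.~(\ref{wl}), we expand $P$ about $e^{-\Gamma_Ht}$
and choose $\Gamma_H$ so that the linear term vanishes:
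$\int_0^\infty dt\,e^{-\Gamma_Ht}(W/t-\Gamma_H)=0$. With Eq.~(\ref{W}) this
condition reads
\begin{equation}
\frac{\Gamma_H}{\lambda}=\ln\frac{T_*}{\Gamma_H}
-p\left[\Phi\Big(\frac{\Omega}{\Gamma_H}\Big)-R(b)\right],\qquad
\Phi(z)=\int_0^1dx\,k(x)\,\frac{z^2x^2}{1+z^2x^2}.
\label{rate}
\end{equation}
At zero field, $L\equiv\Gamma_0/\lambda=\ln(T_*/\Gamma_0)\simeq\ln G$. For
$n=1$ this agrees with the known dephasing rate~\cite{cdkl,nza}. At any field
$\Gamma_H/\lambda$ is of order $L$, because the spin-conserving channels are
unaffected. Since $W/t-\Gamma_H$ is at most of order
$\lambda(1+|\ln\Gamma_Ht|)$,
\[
\int_\tau^\infty\frac{dt}{t}\,P(t)=-\ln(\Gamma_H\tau)-C+O(L^{-2}).
\]
Subtracting the zero-field value gives Eq.~(\ref{main}).

For $z\gg1$, Eq.~(\ref{K}) gives $\Phi\simeq\ln z-K$. When
$\Omega\gg\Gamma_0$, Eq.~(\ref{rate}) therefore becomes
\begin{equation}
\frac{\Gamma_H}{\lambda}=(1-p)\ln\frac{T_*}{\Gamma_H}
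+p\Big[\Lambda(b)+K+\ln\frac{T_*}{\theta T}\Big].
\label{high}
\end{equation}
At fixed $b$ the bracket is independent of $G$. Hence
$\Gamma_H/\Gamma_0\to1-p$, which is Eq.~(\ref{step}). For two valleys and
$\gamma=1$ the step is $2\ln(5/9)=-1.18$; by comparison,
$f_{ee}\approx-0.18$ at $b=1/2$. In the range $\Gamma_0\ll\Omega\ll T$,
$f_{ee}$ is negligible and the step is built up according to a
double-logarithmic law,
\begin{equation}
\frac{\Delta\sigma}{\sigma_0}
=n\ln\left[1-p\,\frac{\ln(\Omega/\Gamma_0)}{\ln(T/\Gamma_0)}\right]+O(1/L).
\label{loglog}
\end{equation}

At the lowest fields, $\Omega\lesssim\Gamma_0$, Eq.~(\ref{rate}) gives
\begin{equation}
\frac{\Delta\sigma}{\sigma_0}
=-\frac{np}{L}\,\Phi\Big(\frac{\Omega}{\Gamma_0}\Big)
\label{low}
\end{equation}
to leading order in $1/L$. Here the self-energy and vertex terms compete. We
write $\Phi\simeq-Az^2$ with $A=-\int_0^1x^2k\,dx$, and show that $A>0$ for
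every coupling. In the first term of Eq.~(\ref{k}) put $x=1-w$. In the second
put $x=(1-x')\chi$ and then $x'=w\chi$. The result is
\[
\frac{A}{1+\kappa}=\int_0^\infty\frac{dw}{\kappa+w}
\left[\int_0^{\min(1,1/w)}\!d\chi\,\chi^2(1-w\chi)^2
-w(1-w)\,\Theta(1-w)\right].
\]
The bracket equals $\frac13-\frac32w+\frac65w^2$ for $w<1$ and $1/(30w^3)$ for
$w>1$. It is the second derivative of
\[
Q(w)=\begin{cases}w^2(10-15w+6w^2)/60,&w\le1,\\ 1/(60w),&w\ge1.\end{cases}
\]
Both $Q$ and $Q'$ are continuous and vanish at $0$ and $\infty$. Moreover $Q>0$
for $w>0$, because the quadratic has a negative discriminant. Two integrations
by parts give
\begin{equation}
A=2(1+\kappa)\int_0^\infty\frac{Q(w)\,dw}{(\kappa+w)^3}>0.
\end{equation}
For weak coupling $A=\frac{92}{15}\ln2-\frac{127}{30}\approx0.018$, and for
strong coupling $A\simeq\frac13\ln\gamma$. The true small-field law is
therefore
\begin{equation}
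\frac{\Delta\sigma}{\sigma_0}
=+\frac{npA\gamma^2}{[1+(4n^2-1)c]^2}\,\frac{G^2}{L^3}\,b^2\,[1+O(1/L)],
\qquad\Omega\ll\Gamma_0 .
\label{curv}
\end{equation}
The conductance of a sufficiently good metal first rises with the field. It
falls below its zero-field value only when $\Omega$ exceeds a
$G$-independent multiple of $\Gamma_0$.

The rise is of order $\sigma_0/L$ at fixed $\gamma$. It becomes of order
$\sigma_0$ at strong coupling, the direction in which $\gamma$ flows in the
metal~\cite{pf}. Let $\ln\gamma$ and $\ln(G/\gamma)$ be large and comparable,
with $\gamma T\tau\ll1$, and keep only the leading logarithms. Since
$\theta\simeq e\gamma$, the self-energy rate of each channel is
$\lambda_1\ln(\gamma Tt)\simeq\lambda_1\ln G$. The vertex rate is now also
large, $\lambda_1\ln\gamma$, and must be summed to all orders. It comes from
$\kappa\ll x'\ll1$ in Eq.~(\ref{k}). These fluctuations are static in the
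Larmor frame during the time $t$, and short ranged compared with the path, so
the vertex lines form a ladder.

To sum the ladder we write
${\rm tr}\,U_b^\dagger U_f={\rm tr}[X(U_f\otimes U_b^\dagger)]$, where $X$
exchanges the two factors. Using $\sum_aM_a\otimes M_a=NX-1$, we have
\[
P(t)=\frac{e^{-\bar\Gamma t}}{N}\,{\rm tr}\big[Xe^{(\beta X-i\Omega Z)t}\big],
\qquad Z=\tfrac12(\sigma_z\otimes1-1\otimes\sigma_z),
\]
with $\beta=N\lambda_1\ln\gamma$ and
$\bar\Gamma=\lambda_1[(N^2-1)\ln G+\ln\gamma]$. The field acts only on the
$2n^2$ states with opposite spins, where $X^2=Z^2=1$ and $XZ=-ZX$. These states
contribute $n\beta e^{-\bar\Gamma t}\sinh(\mu t)/\mu$ to $P$, with
$\mu^2=\beta^2-\Omega^2$. For $\Omega$ of order $\bar\Gamma$, Eq.~(\ref{wl})
then yields
\begin{equation}
\frac{\Delta\sigma}{\sigma_0}
=n^2\left[{\rm artanh}\frac{\beta}{\bar\Gamma}
-\frac\beta\mu\,{\rm artanh}\frac{\mu}{\bar\Gamma}\right].
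\label{strong}
\end{equation}
This is positive and increases with $\Omega$ toward
$n^2\,{\rm artanh}(\beta/\bar\Gamma)$. To first order in $\beta$ it equals
$n^2(\beta/\bar\Gamma)(1-z^{-1}\arctan z)$ with $z=\Omega/\bar\Gamma$. The same
expression follows from Eq.~(\ref{low}) with $k\simeq-\ln\gamma$, which checks
the two calculations against each other.

Jacquod~\cite{jacquod} pointed out that spin polarization can lengthen the
electron-electron dephasing time and so produce an in-plane magnetoresistance.
He estimated a nonmonotonic effect on the scale $E_Z\sim T$ from a kernel
proportional to $1/|\omega\pm E_Z|$. That kernel corresponds to setting
$\kappa=1$ in Eq.~(\ref{Lambda}). It omits the exchange field, and with it the
scale $\Omega\sim\Gamma_0$, the step and the divergent curvature. For magnetic
impurities it is known that polarization restores coherence~\cite{vavilov}.
Kashuba, Glazman and Fal'ko~\cite{kashuba} showed that a difference between the
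electron and impurity $g$-factors first shortens it. The spin algebra leading
to Eq.~(\ref{strong}) is theirs, extended to $n$ valleys. In the present
problem the electron liquid supplies both the moments and the frequency
mismatch. Davis and Foster~\cite{davis} expanded in cumulants of a diffusive
bath, with the Coulomb noise controlling long times, for wires at zero field.
We have used the same strategy.

At fixed $G$ and $\gamma$ the ratio $\Gamma_0/T$ is a pure number.
Equation~(\ref{main}) is then a function of $H_{||}/T$, as observed in
Ref.~\cite{source} and as expected at a critical point with conserved
spin~\cite{sachdev}. Unlike $f_{ee}$, however, this function depends strongly
on $G$ at low fields. The coefficient of $b^2$, which is used as a measure of
$\gamma$~\cite{source,anissimova}, does not approach
$-0.091\,n^2\gamma(1+\gamma)$ as the resistance goes to zero. What $f_{ee}$
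does give correctly in that limit is the difference between the conductances at
two nonzero values of $b$. The new term can be isolated by adding a weak
perpendicular field and measuring the dephasing rate. To logarithmic accuracy,
this rate should fall by the factor $1-p$ as $H_{||}$ is raised, while the spin
polarization is still small.

In summary, we have obtained the $H/T$ scaling function of a weakly disordered
two-dimensional electron liquid with an error of order $\sigma_0/\ln^2G$. The
interaction correction alone is in error at order $\sigma_0$. The missing
weak-localization term gives the step (\ref{step}), the double-logarithmic law
(\ref{loglog}) and the positive zero-field curvature (\ref{curv}).

These results are asymptotic, and the limit is approached slowly. For $n=2$,
$\gamma=1$ and $G=100$, $L$ is only about $1.6$, so the neglected terms may be
appreciable, particularly in the numerically small initial rise. The sample of
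Ref.~\cite{source} has $G\approx2$, where neither Eq.~(\ref{main}) nor
$f_{ee}$ is controlled, and we offer no fit to those data. Near the transition
the scales $\Gamma_0$ and $T$ are expected to merge, and no small parameter
then justifies keeping one of the two contributions without the other.

\end{document}
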